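# Integration operators on $H^\infty$: boundedness, compactness and radial variation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize geometrically the analytic functions $g$ for which $T_gf(z)=\int_0^z f\,dg$ is bounded or compact on $H^\infty$, a problem of Anderson, Jovovic and Smith. The operator is bounded exactly when, for each pair of complementary arcs, $g$ is the sum of a function of bounded variation on the first arc and a function of bounded variation on the second, with uniform bounds. On $H^\infty$, compactness, weak compactness and strict singularity of $T_g$ coincide. An explicit integral computes $\|T_g\|$ for polynomials of degree $n$ up to a sharp factor $\log\log\log n$, but no integral test of this kind characterizes boundedness exactly.

## 1. Introduction

For $g$ analytic in the unit disc $\mathbb D$, let $T_gf(z)=\int_0^z fg'\,d\zeta$. Boundedness and compactness of $T_g$ are understood on $H^p$, $p<\infty$ [1, 2, 11], and on $BMOA$ [13]. Laitila, Miihkinen and Nieminen [9] estimated its essential norm and proved that weak compactness implies compactness on $H^1$ and $BMOA$. Miihkinen [10] proved the corresponding result for strict singularity on $H^p$, $1\le p<\infty$.

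We treat the endpoint $H^\infty$. Throughout, $\|T_g\|\in[0,\infty]$ is the norm on $H^\infty$, $T[H^\infty]=\{g:\|T_g\|<\infty\}$, $A$ is the disc algebra, and $\mathbb T=\partial\mathbb D$. The best previous results known to me are the following.

- Anderson, Jovovic and Smith [3] noted that bounded radial variation, $\sup_{\xi\in\mathbb T}\int_0^1|g'(r\xi)|\,dr<\infty$ (BRV), implies boundedness. They asked for a function-theoretic characterization of $T[H^\infty]$, in particular whether it equals BRV, and for a characterization of compactness (Problems 4.1 and 4.4).
- Contreras, Peláez, Pommerenke and Rättyä [4] gave dual criteria: the kernels of the functionals $f\mapsto T_gf(z)$ must form a bounded, respectively relatively compact, set of Cauchy transforms. They also showed that weak compactness is equivalent to $T_g(H^\infty)\subset A$.
- Smith, Stolyarov and Volberg [14] solved the boundedness problem for **univalent** $g$: the domain $g(\mathbb D)$ must have finite interior diameter. Their paper contains an example, due to Nazarov, Ivanisvili, Logunov and Stolyarov, showing that $T[H^\infty]\ne\mathrm{BRV}$. Compactness for univalent $g$ was settled in [6].

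### Boundedness and compactness

For $a,b\in\mathbb D$ put
$$d_g(a,b)=\sup_{\|f\|_\infty\le1}\Big|\int_a^b f\,dg\Big|,\qquad N(g)=\sup_{a,b\in\mathbb D}d_g(a,b).$$
Then $\|T_g\|\le N(g)\le2\|T_g\|$. Let $\rho_g(a,b)=\inf_\gamma\int_\gamma|g'|\,|dz|$, over paths from $a$ to $b$ in $\mathbb D$. This is the interior distance on the Riemann surface of $g$.

For $h\in H^\infty$ and an open arc $I$, let $\operatorname{Var}_Ih\in[0,\infty]$ be the total variation on $I$ of the distributional derivative of its boundary function. If distinct points $a,b\in\mathbb T$ cut $\mathbb T$ into open arcs $I,J$, put
$$\ell_g(a,b)=\inf\{\operatorname{Var}_Ig_1+\operatorname{Var}_Jg_2:\ g=g_1+g_2,\ \ g_1,g_2\in H^\infty\},$$
with $\inf\emptyset=\infty$.

**Theorem 1.** *For every analytic $g$ on $\mathbb D$,*
$$N(g)=\sup_{a,b\in\mathbb D}\ \inf_{g=g_1+g_2}\big[\rho_{g_1}(a,b)+\rho_{g_2}(a,b)\big]=\sup_{a\ne b\in\mathbb T}\ell_g(a,b),$$
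*where the middle infimum is over analytic $g_1,g_2$ on $\mathbb D$. Semicircles suffice: $\|T_g\|\le\frac54\sup_{\xi\in\mathbb T}\ell_g(-\xi,\xi)$.*

Thus the interior diameter theorem of [14] holds for all symbols, as an equality, once $g$ may be split into two parts that travel along different paths.

Let $\|\cdot\|_e$ and $\|\cdot\|_w$ be the distances to the compact and the weakly compact operators. Put
$$\omega(g)=\lim_{\delta\to0}\ \sup_{0<|a-b|<\delta}\ell_g(a,b).$$

**Theorem 2.** *If $g\in T[H^\infty]$, then*
$$\tfrac12\omega(g)\le\|T_g\|_w\le\|T_g\|_e\le\omega(g),\qquad \|T_g\|_e\le\inf_{P\text{ polynomial}}\|T_g-T_P\|\le2\omega(g).$$
*The following are equivalent: $\omega(g)=0$; $T_g$ is compact; it is weakly compact; it is strictly singular; it fixes no copy of $\ell^\infty$; $T_g(H^\infty)\subset A$.*

### Explicit tests

The *strip coordinate* $z=\tanh(w/2)$ identifies $\mathbb D$ with $S=\{|\operatorname{Im}w|<\pi/2\}$. For $g\in H^\infty$, $\xi\in\mathbb T$ and $t\in\mathbb R$ define
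$$\psi_\xi(t)=\frac d{dt}\,g\big(\xi\tanh\tfrac t2\big),\qquad k_c(t)=\frac{c}{\pi\cosh ct},\qquad V_c(g)=\sup_{\xi\in\mathbb T}\|k_c*\psi_\xi\|_{L^1(\mathbb R)}.$$
The function $\psi_\xi$ is bounded, by Cauchy's estimate. The unsmoothed quantity $V_\infty(g)=\sup_\xi\|\psi_\xi\|_1$ is finite exactly when $g\in\mathrm{BRV}$.

**Theorem 3.** *For $g\in H^\infty$,*
$$\|T_g\|\le\tfrac54V_1(g),\qquad V_c(g)\le C\log\frac e{1-c}\,\|T_g\|\quad(0<c<1).$$
*If $g$ is a polynomial of degree at most $n$, where $n\ge100$, then $V_1(g)\le C(\log\log\log n)\|T_g\|$. Both logarithmic factors have the best possible order.*

So $V_c(g)<\infty$ is sufficient for $c=1$ and necessary for every $c<1$. The next theorem shows that no test of this general type can close the gap. Write $R_\xi g(z)=g(\bar\xi z)$.

**Theorem 4.** *Let $X=L^p(\Omega,\mu)$ with $1\le p<\infty$, or more generally a Banach function lattice on $\Omega$ that has the Fatou property and is $q$-concave for some $q<\infty$. Let $(L_t)_{t\in\Omega}$ be any bounded linear functionals on $H^\infty$ such that $t\mapsto L_th$ is measurable for each $h$. Then*
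$$T[H^\infty]\ne\Big\{g\in H^\infty:\ \sup_{\xi\in\mathbb T}\big\|t\mapsto L_t(R_\xi g)\big\|_X<\infty\Big\}.$$

This rules out BRV and its variants using higher or fractional derivatives, weights, other approach curves, cones or smoothing kernels. In particular, $V_1(g)<\infty$ is not necessary, and $V_c(g)<\infty$ is not sufficient for any fixed $c<1$.

Much of the BRV conjecture is nevertheless true.

**Theorem 5.** *Suppose $N(g)\le1$.*

*(a) The measure $|g'|\,dA$ is a Carleson measure, and for absolute constants $\beta,C>0$,*
$$\int_{\mathbb T}\exp\Big(\beta\int_0^1|g'(r\xi)|\,dr\Big)|d\xi|\le C.$$
*In particular, $g$ has finite variation on almost every radius.*

*(b) If $g$ is at most $p$-valent on every hyperbolic disc of radius $\delta$, then $V_\infty(g)\le C(p,\delta)$. So the BRV conjecture holds for such functions, including all finitely valent ones.*

*(c) With $\Phi(s)=s^2/\log(e+1/s)$, we have $\sup_\xi\int_{\mathbb R}\Phi(|\psi_\xi|)\,dt\le C$. No such uniform bound holds for an increasing $\Psi\ge0$ with $\limsup_{s\to0}\Psi(s)/\Phi(s)=\infty$.*

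Finally, Example 9 shows that the splitting in Theorem 1 is needed: $T_g$ can be compact although $\sup\rho_g=\infty$.

## 2. Proof of Theorem 1

We use the following elementary facts.

- $\|g-g(0)\|_\infty\le\|T_g\|\le\|g'\|_\infty$.
- $N$ is invariant under automorphisms of $\mathbb D$.
- The dilation $g_r(z)=g(rz)$ is a Poisson average of the rotations $R_\xi g$, so $N(g_r)\le N(g)$.
- By taking Fejér means, it suffices to test $T_g$ on polynomials.

Like the criterion in [4], the first lemma starts from duality. The new step is to integrate the representing measure along the two arcs.

**Lemma 6.** *Let $g\in H^\infty$, and let $a\ne b$ cut $\mathbb T$ into open arcs $I,J$.*

*(a) If $\ell_g(a,b)<\infty$ and $f$ is a polynomial, then $F=T_gf$ has radial limits at $a$ and $b$, and $|F(b)-F(a)|\le\ell_g(a,b)\|f\|_\infty$.*

*(b) If $K=\liminf_{r\to1}d_g(ra,rb)<\infty$, then $g=g_1+g_2$ with $g_j\in H^\infty$, $\|g_j\|_\infty\le3\|g\|_\infty+K$ and $\operatorname{Var}_Ig_1+\operatorname{Var}_Jg_2\le K$.*

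*Proof.* (a) Take a splitting with finite variations, and put
$$F_j=T_{g_j}f=fg_j-f(0)g_j(0)-\int_0^zf'g_j\,d\zeta .$$
Then $F_j\in H^\infty$, and $dF_j=f\,dg_j$ as distributions on $\mathbb T$. Hence $\operatorname{Var}_IF_1\le\|f\|_\infty\operatorname{Var}_Ig_1$, and $F_1$ has essential one-sided limits $c_a,c_b$ at the ends of $I$.

The harmonic measure of $I$ at $ra$ tends to $1/2$, and $\log|F_1-c_a|$ is dominated by its Poisson integral. So $F_1(ra)\to c_a$, and likewise $F_1(rb)\to c_b$. Thus $|F_1(b)-F_1(a)|\le\|f\|_\infty\operatorname{Var}_Ig_1$. Treat $F_2$ on $J$ in the same way and add.

(b) Choose $r_n\to1$ realizing $K$ such that $g(r_na)$ and $g(r_nb)$ converge. After subtracting a constant, which we finally add back to $g_1$, the limits are $0$ and $B$. Orient both arcs from $a$ to $b$. For a polynomial $f$, the primitive of $gf'$ is Lipschitz on $\overline{\mathbb D}$, so
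$$\Lambda f:=\lim_n\int_{r_na}^{r_nb}f\,dg=Bf(b)-\int_Jgf'\,dz.$$
We have $|\Lambda f|\le K\|f\|_\infty$. By Hahn–Banach, $\Lambda$ is represented by a measure $\mu$ on $\mathbb T$ with $\|\mu\|\le K$. Taking $f=1$ gives $\mu(\mathbb T)=B$.

For $\zeta\in I$ let $u(\zeta)$ be the $\mu$-measure of the closed subarc of $\overline I$ from $a$ to $\zeta$. For $\zeta\in J$ let $v(\zeta)$ be the $\mu$-measure of the open subarc of $J$ from $a$ to $\zeta$. Fubini's theorem gives
$$\Lambda f=Bf(b)-\int_Iuf'\,dz-\int_Jvf'\,dz.$$
Comparing the two formulas, $\int_Iuf'\,dz=\int_J(g-v)f'\,dz$.

Define $g_1=u$ on $I$ and $g_1=g-v$ on $J$. The arcs have opposite orientations, so $\oint_{\mathbb T}g_1z^n\,dz=0$ for all $n\ge0$. Hence $g_1\in H^\infty$, and $g_2=g-g_1$ equals $v$ on $J$. The stated bounds follow. ∎

**Lemma 7.** *Let $g\in H^\infty$. Suppose that for every polynomial $f$ we have $|T_gf(\xi)-T_gf(-\xi)|\le K\|f\|_\infty$ for almost every $\xi\in\mathbb T$. Then $\|T_g\|\le5K/4$.*

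*Proof.* Let $\|f\|_\infty\le1$, and write $T_gf=E+O$ with $E$ even and $O$ odd. Let $H$ be the odd part of $T_g(zf)$. Then $\|O\|_\infty,\|H\|_\infty\le K/2$ and $H'=zE'$. So $H$ vanishes to third order at $0$, and $|H(z)|\le K|z|^3/2$. The identity $E(z)=H(z)/z+\int_0^zH(\zeta)\zeta^{-2}d\zeta$ gives $\|E\|_\infty\le3K/4$. ∎

*Proof of Theorem 1.* If either $N(g)$ or $\sup\ell_g$ is finite, then $g\in H^\infty$. Lemma 6(b) gives $\sup\ell_g\le N(g)$. Lemma 6(a) and the Poisson formula give the reverse inequality. Lemmas 6(a) and 7 give the statement about semicircles.

Clearly $d_g\le\rho_{g_1}+\rho_{g_2}$ whenever $g=g_1+g_2$. It remains to show, when $N(g)<\infty$, that the middle infimum is at most $N(g)$. By conformal invariance we may take $a=-r$ and $b=r$ with $0<r<1$.

Apply Lemma 6(b) to $g_r$ and the points $\mp1$. This gives $g_r=h_1+h_2$ with $\operatorname{Var}_Ih_1+\operatorname{Var}_Jh_2\le N(g)$. Since $g_r$ is smooth, $h_1$ has bounded variation on all of $\mathbb T$. Hence $h_1'\in H^1$ [5, Ch. 3], and for $\varepsilon>0$ there is a polynomial $P$ with
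$$\int_I|P'|\,|dz|+\int_J|g_r'-P'|\,|dz|\le N(g)+\varepsilon.$$
Take $g_1(z)=P(z/r)$, $g_2=g-g_1$, and the paths $rI$ and $rJ$. ∎

Taking $f=1$ in Lemma 6(a) also shows that every $g\in T[H^\infty]$ has a radial limit at every point of $\mathbb T$.

## 3. Proof of Theorem 2

Write $\omega=\omega(g)$.

*Upper bounds.* The operators $K_rf(z)=T_gf(rz)$ are compact. For a polynomial $f$ with $\|f\|_\infty\le1$ and $F=T_gf$, Lemma 6(a) gives $|F(\zeta)-F(\eta)|\le\ell_g(\zeta,\eta)\le N(g)$ on $\mathbb T$. Integrating in $\eta$ against the Poisson kernel at $r\zeta$ yields
$$\limsup_{r\to1}\|T_g-K_r\|\le\omega.$$
So $\|T_g\|_e\le\omega$.

Next, $T_{R_\xi g}=R_\xi T_gR_\xi^{-1}$, and for fixed $r$ we have $\|R_\xi K_rR_\xi^{-1}-K_r\|\to0$ as $\xi\to1$. Hence $\limsup_{\xi\to1}\|T_{R_\xi g}-T_g\|\le2\omega$. Poisson averaging gives $\limsup_{r\to1}\|T_{g_r}-T_g\|\le2\omega$. Each $T_{g_r}$ is a norm limit of operators $T_P$, and each $T_P$ is compact with range in $A$. This proves the second chain of inequalities.

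*Lower bound.* As in [9], we construct test functions that behave like the basis of $c_0$. By Lemma 6(b), after a rotation there are $a_n,b_n\in\mathbb D$ tending to $1$, and $f_n$ with $\|f_n\|_\infty\le1$, such that
$$\liminf_n\Big|\int_{a_n}^{b_n}f_n\,dg\Big|\ge\omega.$$
Multiplying by $((1-z)/2)^{\varepsilon_n}$ with $\varepsilon_n$ small, we may assume that $f_n(z)\to0$ as $z\to1$.

Let $Q(z)=(1+z)/2$. For fixed $k$, integration by parts gives
$$\Big|\int_{a_n}^{b_n}(1-Q^k)f_n\,dg\Big|\le\|T_g\|\big(|1-Q(a_n)^k|+|1-Q(b_n)^k|+k|a_n-b_n|\big)\to0.$$
So if $k_n\to\infty$ slowly enough, $u_n=Q^{k_n}f_n$ satisfies $\liminf\|T_gu_n\|_\infty\ge\omega/2$.

Each $u_n$ tends to $0$ at $1$, and $u_n\to0$ uniformly outside each neighbourhood of $1$. After passing to a subsequence, the sets $\{|u_n|>2^{-n}\}$ are disjoint. Then $\sum|u_n|\le2$, so $\iota(x)=\sum x_nu_n$ defines a bounded map $\ell^\infty\to H^\infty$.

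Rosenthal's theorem [12, §1] states that an operator $Z$ from $\ell^\infty$ to a Banach space with $\|Ze_n\|\not\to0$ is bounded below on $\ell^\infty(\Gamma)$ for some infinite $\Gamma\subset\mathbb N$. If an operator $W$ on $H^\infty$ fixes no copy of $\ell^\infty$, applying this to $W\iota$ gives $\|Wu_n\|_\infty\to0$. Therefore
$$\|T_g-W\|\ge\omega/2.$$
Weakly compact operators, strictly singular operators and operators with separable range fix no copy of $\ell^\infty$. This gives the lower bound. Taking $W=T_g$ shows that each listed property forces $\omega=0$. Conversely, if $\omega=0$, then $T_g$ is a norm limit of operators $T_P$ and has all these properties. ∎

The same bounds for $\|T_g\|_w$ and $\|T_g\|_e$ hold on $A$ when $T_g$ is bounded there. One chooses $f_n\in A$, so that $\iota(c_0)\subset A$, and uses the Dunford–Pettis property of $c_0$.

**Remark.** The introduction of the arXiv version of [4] announces that $g\in A\cap\mathrm{BRV}$ implies $T_g(H^\infty)\subset A$. This needs a stronger hypothesis.

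To see this, let $\alpha_n=L^{-1}e^{iw-w^2/L^2}$ in the strip coordinate, with $L=2^n$. Then $\|\alpha_n\|_\infty\le C2^{-n}$ and $\|\alpha_n'\|_{H^1}\le C$, while testing with $e^{-iw}$ gives $N(\alpha_n)\ge1/C$. Compose $\alpha_n$ with an automorphism so that its derivative is at most $2^{-n}$ outside a small disc $U_n$ centred on $\mathbb T$, and a pair of points nearly attaining $N(\alpha_n)$ lies in $U_n$. Choose the $U_n$ with disjoint radial projections. The sum $g$ of these functions lies in $A\cap\mathrm{BRV}$, by the Fejér–Riesz inequality. But $T_g$ does not map the unit ball to a uniformly equicontinuous set, so $T_g(H^\infty)\not\subset A$ by Theorem 2.

## 4. Proof of Theorem 3

For $\kappa$ analytic in $S$, put $\|\kappa\|_S=\sup_{|y|<\pi/2}\int|\kappa(t+iy)|\,dt$.

**Lemma 8.** *If $\|\kappa\|_S$ and $N(g)$ are finite, then $\|\kappa*\psi_\xi\|_1\le\|\kappa\|_S\,N(g)$.*

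*Proof.* Let $|u|\le1$ be measurable with compact support. Then $f(w)=\int u(s)\kappa(s-w)\,ds$ is analytic in $S$ and bounded by $\|\kappa\|_S$. By Fubini's theorem, $\int u\,(\kappa*\psi_\xi)=\lim_{R\to\infty}\int_{-R}^Rf\psi_\xi\,dt$. Transferred to $\mathbb D$, each of the last integrals has modulus at most $\|\kappa\|_SN(g)$. ∎

*Necessity.* Since $|\cosh(t+iy)|^2=\sinh^2t+\cos^2y$,
$$\int_{\mathbb R}\frac{dt}{|\cosh(t+iy)|}\le C\log\frac e{\cos y}\qquad(|y|<\pi/2).\tag{1}$$
Hence $\|k_c\|_S\le C\log(e/(1-c))$, and Lemma 8 applies.

*Sufficiency.* Let $f$ be a polynomial with $\|f\|_\infty\le1$. Put $F=T_gf$ and $h(w)=e^{-\varepsilon w^2}f(\xi\tanh(w/2))$. The Poisson formula for $S$ reads
$$h(t)=\int k_1(t-s)\,\frac{h(s+i\pi/2)+h(s-i\pi/2)}2\,ds.$$
Therefore $|\int h\psi_\xi\,dt|\le e^{\varepsilon\pi^2/4}V_1(g)$. On the other hand, for almost every $\xi$,
$$\int h\psi_\xi\,dt=\int2\varepsilon te^{-\varepsilon t^2}F\big(\xi\tanh\tfrac t2\big)\,dt\longrightarrow F(\xi)-F(-\xi)\qquad(\varepsilon\to0).$$
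Lemma 7 gives $\|T_g\|\le\frac54V_1(g)$.

*Polynomials.* Fix $v$ with $\hat v$ smooth, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $M\ge2$ put $v_M(t)=Mv(Mt)$ and $\kappa=k_1*v_M$. Since $\hat k_1(s)=1/\cosh(\pi s/2)$ and $\|h\|_1\le C(\|\hat h\|_2+\|\hat h'\|_2)$, we have $\|k_1-\kappa\|_1\le Ce^{-M}$.

Write $y\in(-\pi/2,\pi/2)$ as $y'+y''$ with $|y'|\le\pi/2-1/M$ and $|y''|\le1/M$. Then
$$\kappa(\cdot+iy)=k_1(\cdot+iy')*v_M(\cdot+iy''),$$
and the last factor has $L^1$ norm at most $C$. So (1) gives $\|\kappa\|_S\le C\log M$. By Lemma 8,
$$V_1(g)\le C\|T_g\|\log M+Ce^{-M}V_\infty(g).$$
If $\deg g\le n$, the inequalities of Bernstein and Cauchy give $|g'(z)|\le\min(n,(1-|z|)^{-1})\|T_g\|$. Hence $V_\infty(g)\le C\|T_g\|\log n$. Take $M=2+\log\log n$.

*Sharpness.* For an integer $M\ge2$, let $\mathcal F(w)=\sum_{|k|<M}(1-|k|/M)e^{ikw}$ be the Fejér kernel. Put
$$L=e^{4M},\qquad W(w)=L^{-1}e^{-w^2/L^2},\qquad p(w)=\mathcal F(w-i\pi/2).$$
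Define $g$ in the strip coordinate by $dg=Wp\,dw$. On the upper edge of $S$, $p$ is nonnegative with mean $1$, so $\int|Wp|\le C$ there. Also $|Wp|\le CMe^{\pi M}/L\le C$ on $\overline S$. Joining any two points through the upper edge gives $N(g)\le C$.

Let $1-1/M\le c\le1$. Since $\|W(\cdot-s)-W\|_1\le2|s|/L$, we have $\|k_c*(Wp)-W\,(k_c*p)\|_1\le C$. Moreover
$$k_c*p(t)=\sum_{|k|<M}\Big(1-\frac{|k|}M\Big)\frac{e^{k\pi/2}}{\cosh(k\pi/2c)}\,e^{ikt}.$$
The terms with $k\le0$ sum to $O(1)$. For $k\ge1$ the coefficient is at least $e^{-\pi}(1-k/M)$. Hardy's inequality $\sum|\hat h(k)|/(k+1)\le\pi\|h\|_{H^1}$ therefore gives
$$V_c(g)\ge C^{-1}\log M-C.$$
This proves the first sharpness claim.

Since $dw/dz=1+\cosh w$, differentiating in the disc gives $\|g''\|_\infty\le Ce^{2L^2}$. If $n\ge e^{4L^2}$, the Taylor polynomial $P$ of $g$ of degree $n$ satisfies $\|g'-P'\|_\infty\le Cn^{-1/2}\|g''\|_{H^2}\le C$. So $N(P)\le C$ and $V_1(P)\ge C^{-1}\log M-C$. The largest admissible $M$ is comparable to $\log\log n$, which proves the second claim. ∎

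## 5. Proof of Theorem 4

We may assume $q\ge2$. Paley's inequality [5, Ch. 6] states that $(\sum_k|\hat h(2^k)|^2)^{1/2}\le C\|h\|_{H^1}$. Apply it pointwise on $\Omega$ and use $q$-concavity. For every $X$-valued polynomial this gives
$$\Big(\sum_k\|x_{2^k}\|^q\Big)^{1/q}\le C\max_{z\in\mathbb T}\Big\|\sum_{n\ge0}x_nz^n\Big\|.\tag{2}$$
In particular,
$$\Big(\sum_i\|y_i\|^q\Big)^{1/q}\le C\max_{|\varepsilon_i|=1}\Big\|\sum_i\varepsilon_iy_i\Big\|.\tag{3}$$

Write $Uh=(L_th)_{t\in\Omega}$ and $[h]=\sup_\xi\|UR_\xi h\|_X$. Suppose the two classes in the theorem coincide. They are Banach spaces under $|h(0)|+\|T_h\|$ and $\|h\|_\infty+[h]$, the latter by the Fatou property. The closed graph theorem then gives, for $h$ in this class with $h(0)=0$,
$$\|Uh\|_X\le C\|T_h\|,\qquad \|T_h\|\le C(\|h\|_\infty+[h]).\tag{4}$$
Fix an integer $m\ge2$. We construct functions $g_1,\dots,g_m$ that contradict (4) when $m$ is large. Constants $C$ do not depend on $m$.

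**Step 1: building blocks.** For a polynomial $\alpha$ let $\lambda_\alpha(f)=\int_{-1}^1f\,d\alpha$. These functionals are weak\* continuous on $H^\infty$ and separate its points. By Hahn–Banach they are norm dense in the predual.

Put $M=2^{m+1}$, and choose polynomials $\alpha_n$, $1\le n<M$, with
$$|\lambda_{\alpha_n}(f)-(1-n/M)\hat f(n)|\le\|f\|_\infty/M\qquad(f\in H^\infty).$$
Fejér means are contractive, so $\|\sum_nz^n\lambda_{\alpha_n}\|\le3$ for $z\in\mathbb T$. Also $|\lambda_{\alpha_n}(1)|\le1/M<1/m$. Put $B=\sum_nN(\alpha_n)$, and fix an integer $K\ge m^{m+1}B$.

**Step 2: placing the blocks at separated scales.** Let $\sigma_\tau$ be the automorphism of $\mathbb D$ given by $w\mapsto w-\tau$ in the strip coordinate. For $h$ analytic near $\overline{\mathbb D}$ and $b\in\mathbb T$, write $D_h(b)=\sup_{\|f\|_\infty\le1}|\int_0^bf\,dh|$. This is continuous in $b$, it dominates $|h(b)-h(0)|$, and its maximum is $\|T_h\|$.

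For $h=\alpha\circ\sigma_\tau-\alpha(\sigma_\tau(0))$ we have $\|T_h\|\le N(\alpha)$. As $\tau\to\infty$, we have $D_h(1)\to\|\lambda_\alpha\|$ and $h(1)\to\lambda_\alpha(1)$, while $D_h\to0$ uniformly outside each neighbourhood of $1$. These limits are uniform when $\|\alpha'\|_\infty$ is bounded.

Put $r_1=2$. For $j=1,\dots,K$ choose first $\tau_j$ and then $0<r_{j+1}\le r_j/4$, and set
$$h_{j,n}=\alpha_n\circ\sigma_{\tau_j}-\alpha_n(\sigma_{\tau_j}(0)),\qquad H_{j,z}=\sum_nz^nh_{j,n}\quad(z\in\mathbb T).$$
By the preceding limits and continuity, the choices can be made so that for all $b\in\mathbb T$:

(i) if $|b-1|\ge r_j/2$, then $\sum_nD_{h_{j,n}}(b)\le1/m$;

(ii) if $|b-1|\le r_{j+1}$, then $D_{H_{j,z}}(b)\le4$, $|h_{j,n}(b)|\le1/m$ and $\|T_{R_bh_{j,n}}-T_{h_{j,n}}\|\le1/m$, for all $z$ and $n$.

For a given $b$, at most one $j$ is covered by neither case. For that $j$ we use $\sum_n\|T_{h_{j,n}}\|\le B$. We may take $\tau_1$ and the gaps $\tau_{j+1}-\tau_j$ as large as we wish.

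Put $g_k=K^{-1}\sum_jh_{j,2^k}$ for $1\le k\le m$. We claim that
$$\|g_k\|_\infty\le2/m,\qquad\|T_{g_k}\|\ge1/20.\tag{5}$$
The first bound follows from (i), (ii) and $B/K\le1/m$.

For the second, let $n=2^k$ and $u(z)=z^n(1-z^2)/2$. Then $|\lambda_{\alpha_n}(u)|\ge1/4-1/M\ge1/8$. In the strip coordinate, $|u|\le1/\cosh(\operatorname{Re}w)$, and $d\alpha_n/dw$ decays exponentially along $\mathbb R$. So if $\tau_1$ and the gaps are large enough, $f=\sum_ju\circ\sigma_{\tau_j}$ satisfies
$$\|f\|_\infty\le2,\qquad\Big|\int_0^1f\,dg_k-\lambda_{\alpha_n}(u)\Big|\le\frac1{40}.$$
This proves (5).

**Step 3: estimating all rotations.** Fix arbitrary $\xi_1,\dots,\xi_m\in\mathbb T$. Call $j$ *bad* if some $|\xi_k-\xi_l|$ lies in $(r_{j+1},r_j]$. There are at most $m^2$ bad indices. For every other $j$, the relation $|\xi_k-\xi_l|\le r_{j+1}$ is an equivalence relation, and so defines a partition of $\{1,\dots,m\}$.

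Fix a partition $\Pi$ that occurs, and let $J$ be the set of non-bad indices producing it. For each class $P\in\Pi$ put $\zeta_P=\xi_{\min P}$. For any $z_P,\varepsilon_P\in\mathbb T$, the function
$$G=\sum_{P\in\Pi}\varepsilon_P\sum_{j\in J}R_{\zeta_P}H_{j,z_P}\qquad\text{satisfies}\qquad\|T_G\|\le5|J|+B.\tag{6}$$
To see this, fix $b\in\mathbb T$ and let $j_0=\min J$. The points $\zeta_P$ are more than $r_{j_0}$ apart, so at most one of them is within $r_{j_0}/2$ of $b$. That class contributes at most $4|J|+B$ to $D_G(b)$, by (i) and (ii). The other classes together contribute at most $|J|$, by (i).

Consider the $X$-valued polynomials $Y_P(z)=U\sum_{j\in J}R_{\zeta_P}H_{j,z}$. For $k\in P$, let
$$y_k=U\sum_{j\in J}R_{\zeta_P}h_{j,2^k}$$
be the coefficient of $z^{2^k}$ in $Y_P$. Choose $z_P$ maximizing $\|Y_P\|$ on $\mathbb T$. By (2), and then by (3), (4) and (6),
$$\sum_{k=1}^m\|y_k\|^q\le C\sum_P\|Y_P(z_P)\|^q\le C(|J|+B)^q.$$
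Hölder's inequality gives $m^{-1}\sum_k\|y_k\|\le Cm^{-1/q}(|J|+B)$.

By (ii) and (4), replacing $\zeta_P$ by $\xi_k$ changes $y_k$ by at most $C|J|/m$. Each bad index contributes at most $CB$ to $\|UR_{\xi_k}(Kg_k)\|$. Summing over the at most $m^m$ partitions and dividing by $K$, we obtain
$$\frac1m\sum_k\|UR_{\xi_k}g_k\|_X\le C\Big(m^{-1/q}+\frac1m+\frac{m^mB}K\Big)\le Cm^{-1/q}.$$
The $\xi_k$ were arbitrary, so $m^{-1}\sum_k[g_k]\le Cm^{-1/q}$. With (4) and (5) this gives $1/20\le Cm^{-1/q}$, which is false for large $m$. ∎

## 6. Proof of Theorem 5, and an example

Let $\gamma_\eta(t)=(\eta\sqrt\pi)^{-1}e^{-t^2/\eta^2}$ with $0<\eta\le1$. Then $\|\gamma_\eta\|_S=e^{\pi^2/4\eta^2}$. For $\psi=\psi_\xi$ and $0\le\varepsilon\le1$,
$$\int|\psi(t)-\psi(t-s)|e^{-\varepsilon|t|}dt\le|s|e^{|s|}\int|\psi'(t)|e^{-\varepsilon|t|}dt.$$
Writing $\psi=\gamma_\eta*\psi+(\psi-\gamma_\eta*\psi)$ and using Lemma 8, we get
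$$\int|\psi|e^{-\varepsilon|t|}dt\le e^{\pi^2/4\eta^2}N(g)+C_0\eta\int|\psi'|e^{-\varepsilon|t|}dt,\tag{7}$$
with an absolute constant $C_0\ge1$.

*(a)* Suppose first that $g$ is analytic near $\overline{\mathbb D}$. Let $M_1(r,\cdot)$ be the mean modulus on $|z|=r$, and put $E=\int_0^1M_1(r,g')\,dr$. We have
$$\|\psi_\xi\|_1=\int_{-1}^1|g'(\xi x)|\,dx,\qquad\|\psi_\xi'\|_1\le\int_{-1}^1\big(|g'(\xi x)|+(1-|x|)|g''(\xi x)|\big)dx.$$
Cauchy's formula gives $(1-r)M_1(r,g'')\le2M_1(\frac{1+r}2,g')$. Averaging (7) over $\xi$, with $\varepsilon=0$, therefore yields
$$2E\le e^{\pi^2/4\eta^2}N(g)+10C_0\eta E.$$
Taking $\eta=1/(10C_0)$ gives $\int_{\mathbb D}|g'|\,dA\le CN(g)$. Dilation extends this to all $g$.

Applying this bound to $g$ composed with automorphisms gives
$$\sup_{a\in\mathbb D}\int_{\mathbb D}\frac{1-|a|^2}{|1-\bar az|^2}\,|g'(z)|\,dA(z)\le CN(g),$$
which is the Carleson condition.

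The submean inequality on the discs $|z-r\xi|<(1-r)/2$ gives
$$\int_0^1|g'(r\xi)|\,dr\le C\int_{\mathbb D}\frac{1-|z|^2}{|\xi-z|^2}\,|g'(z)|\,dA(z).$$
The last integral is the balayage of a Carleson measure, so its mean and $BMO$ norm are at most $C$ [7, Ch. VI]. The John–Nirenberg inequality completes the proof.

*(b)* By Cartwright's theorem [8, Ch. 2], a $p$-valent function $h=\sum a_nz^n$ on $\mathbb D$ satisfies
$$|h(z)|\le C_p\max_{n\le p}|a_n|\,(1-|z|)^{-2p}.$$
Those with $a_0=0$ and $\max_{n\le p}|a_n|=1$ thus form a normal family with no constant limit. Consequently
$$\int_{-1/2}^{1/2}|h''|\,dx\le C_p\int_{-1/2}^{1/2}|h'|\,dx$$
for every $p$-valent $h$.

The function $g(\xi\tanh(w/2))$ is at most $p$-valent on all discs $|w-t|<2s$, $t\in\mathbb R$, where $s=s(\delta)>0$. Rescaling and summing over intervals of length $2s$ gives
$$\int|\psi'|e^{-\varepsilon|t|}dt\le C(p,\delta)\int|\psi|e^{-\varepsilon|t|}dt.$$
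The right side is finite for $\varepsilon>0$. Choose $\eta$ small in (7), absorb the last term, and let $\varepsilon\to0$.

*(c)* Assume that $g(0)=0$ and $g$ is not constant. By Lemma 6(b), $g(\xi\tanh(w/2))=G_1+G_2$ with $|G_j|\le4$ in $S$, where $G_1$ has finite variation on the upper edge and $G_2$ on the lower edge. Regard the two variation measures as measures on $\mathbb R$, and let $\nu$ be their sum. Then $\|\nu\|\le1$, so
$$\Delta(t)=\int e^{-|t-s|}\,d\nu(s)$$
satisfies $0<\Delta\le1$ and $\int\Delta\,dt\le2$.

For $0<y\le1$ consider the strip $-\pi/2+y<\operatorname{Im}w<\pi/2$. Seen from $t\in\mathbb R$, its upper edge has harmonic measure
$$\theta=\frac{\pi/2-y}{\pi-y}\in\Big[\frac12-\frac y4,\ \frac12\Big],$$
with density at most $Ce^{-|t-s|}$.

For $0<h<1$, the quotient $(G_1(w+h)-G_1(w))/h$ is bounded and analytic. Its modulus is at most $C/y$ on the lower edge of this strip, and at most $\nu([s,s+h])/h$ at almost every point $s+i\pi/2$. Use subharmonicity of its log-modulus and Jensen's inequality, then let $h\to0$. This gives
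$$|G_1'(t)|\le Cy^{\theta-1}\Delta(t)^\theta.$$
The same holds for $G_2$, by symmetry. Taking $y=1/\log(e/\Delta(t))$, we obtain
$$|\psi_\xi(t)|\le C\big(\Delta(t)\log(e/\Delta(t))\big)^{1/2}.$$
Hence $\Phi(|\psi_\xi|)\le C\Delta$, and the estimate follows.

For sharpness we use a modulated Gaussian, as in the example of [14]. Let $g=e^{iM(w+i\pi/2)}e^{-w^2/L^2}$ in the strip coordinate, with $M$ large and $L=e^{\pi M}/M$. Its variation along the upper edge, and along each vertical segment, is bounded by an absolute constant. Divide by a constant so that $N(g)\le1$. Then $|\psi_1|\ge s:=Me^{-\pi M/2}/C$ on $[-L,L]$, and $\Phi(s)$ is comparable to $1/L$. Thus
$$\int\Psi(|\psi_1|)\,dt\ge C^{-1}\Psi(s)/\Phi(s).$$
As $M$ varies, $s$ takes all small positive values. ∎

**Example 9.** *Let $w=\log\frac6{1-z}$, and define $g$ by*
$$g'(z)=\frac{\cos(\frac12w\log w)}{(1-z)\,w}.$$
*Then $T_g$ is compact on $H^\infty$, but $\rho_g(0,r)\to\infty$ as $r\to1$.*

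*Proof.* Write $w=x+iy$. The disc corresponds to the region $\{|y|<\pi/2,\ e^x\cos y>3\}$, which contains $\{x\ge2,\ |y|\le1\}$. In this region
$$\vartheta:=\tfrac12w\log w=\tfrac12x\log x+\tfrac i2y(1+\log x)+O(1/x).$$
Split $g=g_++g_-$ with $dg_\pm=e^{\pm i\vartheta}\,dw/(2w)$. Then $|dg_\pm/dw|\le Cx^{-1\mp y/2}$.

Join two points with $x\ge x_0\ge2$ by vertical segments and a piece of the line $y=\pm1$. This shows that their $\rho_{g_\pm}$-distance is at most $Cx_0^{\pi/4-1}$, which tends to $0$. Away from $z=1$, the derivative $g'$ is bounded. So $T_g$ maps the unit ball to a bounded, uniformly equicontinuous family, and is compact.

On the other hand, $|\cos\vartheta|\ge|\cos\operatorname{Re}\vartheta|\ge|\cos(\frac12x\log x)|-C/x$. Every path from $z=0$ to the level $x=x_0$ therefore has $g$-length at least
$$C^{-1}\int_2^{x_0}\big|\cos(\tfrac12x\log x)\big|\,\frac{dx}x-C,$$
which tends to infinity. ∎

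## References

1. A. Aleman, J. A. Cima, *An integral operator on $H^p$ and Hardy's inequality*, J. Anal. Math. 85 (2001), 157–176.
2. A. Aleman, A. G. Siskakis, *An integral operator on $H^p$*, Complex Variables Theory Appl. 28 (1995), 149–158.
3. A. Anderson, M. Jovovic, W. Smith, *Some integral operators acting on $H^\infty$*, Integral Equations Operator Theory 80 (2014), 275–291; arXiv:2402.06774.
4. M. D. Contreras, J. A. Peláez, Ch. Pommerenke, J. Rättyä, *Integral operators mapping into the space of bounded analytic functions*, J. Funct. Anal. 271 (2016), 2899–2943; arXiv:1604.01214.
5. P. L. Duren, *Theory of $H^p$ Spaces*, Academic Press, 1970.
6. T. Eklund, M. Lindström, M. M. Pirasteh, A. H. Sanatpour, N. Wikman, *Generalized Volterra operators mapping between Banach spaces of analytic functions*, arXiv:1803.03008.
7. J. B. Garnett, *Bounded Analytic Functions*, revised ed., Springer, 2007.
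8. W. K. Hayman, *Multivalent Functions*, 2nd ed., Cambridge University Press, 1994.
9. J. Laitila, S. Miihkinen, P. J. Nieminen, *Weak compactness and essential norms of integration operators*, arXiv:1101.4329.
10. S. Miihkinen, *Strict singularity of a Volterra-type integral operator on $H^p$*, Proc. Amer. Math. Soc. 145 (2017), 165–175.
11. Ch. Pommerenke, *Schlichte Funktionen und analytische Funktionen von beschränkter mittlerer Oszillation*, Comment. Math. Helv. 52 (1977), 591–602.
12. H. P. Rosenthal, *On relatively disjoint families of measures, with some applications to Banach space theory*, Studia Math. 37 (1970), 13–36.
13. A. G. Siskakis, R. Zhao, *A Volterra type operator on spaces of analytic functions*, Contemp. Math. 232 (1999), 299–311.
14. W. Smith, D. M. Stolyarov, A. Volberg, *Uniform approximation of Bloch functions and the boundedness of the integration operator on $H^\infty$*, Adv. Math. 314 (2017), 185–202; arXiv:1604.05433.
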